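\documentclass[journal,draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\TM}{\mathsf{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\rt}{\mathrm{root}}

\begin{document}

\title{Discriminatory Lossy Source Coding:\\ Perfect Privacy Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An encoder describes a finite memoryless source to a decoder that has
correlated side information, and a specified part of the source is to be
hidden from a second decoder that sees only the description. It is shown that
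no algorithm can determine whether this is possible. For every constant $c$,
the problem remains undecidable under the promise that either some code has
zero distortion and a description exactly independent of the private part, or
every code with vanishing distortion leaks at least $c$ bits per symbol. The
maximal equivocation therefore has no computable single-letter or
finite-letter characterization, even up to an additive constant. The same
conclusion is obtained for lossless function computation, and for the privacy
of a part of the side information when both decoders have side information.
\end{abstract}

\section{Introduction}

A published record often has two audiences. One of them holds correlated side
information and is entitled to a useful reconstruction. The other sees the
same publication and should learn nothing about certain private attributes.
Can one description serve the first audience and keep the attributes from the
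second? Given the statistics of the source, can one find out?

Tandon, Sankar and Poor \cite{TSP} solved this problem when the private
variable is the side information itself. They obtained single-letter
rate-distortion-equivocation regions for the networks of Heegard and Berger
\cite{HB} and of Kaspi \cite{Kaspi}. Their argument rests on the asymptotic
independence of a Wyner-Ziv bin index \cite{WZ} from the side information. In
particular, privacy is free if the uninformed decoder needs no reconstruction.

Single-letter answers are also known when there is no side information
\cite{Yamamoto}, when the side information belongs to the party that is to be
kept ignorant \cite{SRP}, when the entire source is private \cite{PR,GEP,VP},
and when the private variable is a hidden source that generates all the
observations \cite{GSBP}. Each of these results assumes a special relation
between the private variable and the side information. For an arbitrary
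private variable, bounds in a lossless setting are given in \cite{AAL}.

We prove that the general problem has no computable solution. The network
needed for this is small: it has one encoder, one reconstruction, no
constraint on the rate, and an uninformed decoder that only listens. From a
Turing machine we construct finite sources with rational probabilities. If the
machine halts, each of them admits a code with no distortion and no leakage.
If it does not halt, their minimal leakage is unbounded. It follows that every
converse bound that an algorithm can evaluate, including an infimum over
auxiliary channels of unrestricted size, is loose by an arbitrarily large
amount on some source.

The proof has two parts. In the first, the decoder's side information consists
of random lookup tables, of which the encoder sees one entry each. We show
that a code with little leakage forces a signed Hamming weight to be
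essentially nonpositive between any two source sequences that the decoder
finds plausible. In the second part, we construct a weight for which every
sufficiently large set with this property is close to the graph of a system of
coordinate permutations that obeys prescribed local rules. The existence of
such systems is undecidable by the theorem of Bowen, Chapman, Lubotzky and
Vidick \cite{BCLV,BCV}, which builds on $\mathsf{MIP}^*=\mathsf{RE}$
\cite{MIP}.

The closest published impossibility results concern exact questions about
networks or entropy vectors with an unbounded number of variables. Li
\cite{Li} proved that network coding solvability is undecidable, K\"uhne and
Yashfe \cite{KY} did so for entropic matroids, and Yashfe \cite{Yashfe} did so
for limits of entropy functions. Here the network is fixed, and the result
excludes approximation as well. It also differs from a counterexample to one
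coding scheme, such as the recent one for Marton's inner bound \cite{HLL},
since it applies to every computable formula. Several of our tools are
borrowed. Masking by random tables is a standard cryptographic device
\cite{IKMOP}. Conditionally independent copies are used as in \cite{ZY}. The
character argument in our coding scheme is the one that proves the MacWilliams
extension theorem \cite{WW}. The rigidity proof uses the inequalities of Marton
\cite{Marton} and of Friedgut, Kalai and Naor \cite{FKN}.

Section \ref{sec:model} defines the model. Section \ref{sec:obs} states two
lemmas, constructs the source and gives the main theorem. Section
\ref{sec:rel} derives the consequences for related problems, and Section
\ref{sec:end} concludes. Full proofs are in the Appendix.

\section{System Model}\label{sec:model}

An \emph{instance} consists of a rational distribution $p(x,y,s)$ on finite
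alphabets and a rational distortion measure
$d:\mathcal X\times\hat{\mathcal X}\to[0,\infty)$, where $\hat{\mathcal X}$ is
finite. Let $(X^n,Y^n,S^n)$ be drawn i.i.d.\ from $p$. The encoder observes
$X^n$ and publishes an index $J$ from a finite set of any size. It may
randomize, so the only requirement is the Markov chain $J-X^n-(Y^n,S^n)$.
Decoder 2 forms $\hat X^n=g(J,Y^n)$. Decoder 1 observes $J$ alone, and $S^n$ is
to be kept private from it. The distortion and the leakage of the code are
\begin{equation}
D=\frac1n\sum_{i=1}^n\E\,d(X_i,\hat X_i),\qquad L=\frac1nI(S^n;J).
\end{equation}
The equivocation at decoder 1 is $H(S)-L$. Logarithms are to base 2.

\begin{definition}
The maximal equivocation $\Gamma(D)$ is the supremum of all $E$ such that, for
every $\delta>0$, some code has distortion at most $D+\delta$ and equivocation
at least $E-\delta$. A code is \emph{perfect} if its distortion is zero and $J$
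is independent of $S^n$.
\end{definition}

\begin{remark}
For $S=Y$, this is the uninformed-encoder network of \cite{TSP} with the rate
constraint and the fidelity constraint at decoder 1 removed. Restoring them
gives a problem that contains the present one. In the instances below, $S$ is
a function of $X$, so the encoder knows what it has to hide.
\end{remark}

\section{Related Observations}\label{sec:obs}

\subsection{Leakage and the Uncertainty of the Informed Decoder}

\begin{lemma}\label{lem:id}
Every code satisfies
\begin{equation}
I(S^n;J)\ge n\bigl[H(X|Y)-H(X|S)\bigr]-H(X^n|Y^n,J)+H(X^n|S^n,J).
\end{equation}
\end{lemma}

\begin{IEEEproof}
By the Markov chain, $I(X^n;J)$ equals both $I(S^n;J)+I(X^n;J|S^n)$ and
$I(Y^n;J)+I(X^n;J|Y^n)$. Equate the two and use $I(Y^n;J)\ge0$.
\end{IEEEproof}

Thus, when $H(X|Y)>H(X|S)$, a private code must leave decoder 2 uncertain about
the source. The question is how much uncertainty the fidelity constraint
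permits.

\subsection{Signed Weights and Permutations}

Let $\mathcal W$ be a finite set with a distinguished element $e$. Put
\[
\mathcal A=\{1,2,3\}\times\mathcal W\times\{+,-\},\qquad m=|\mathcal A|.
\]
A \emph{row} is an element of the multiplicative group $\{\pm1\}^{\mathcal A}$.
The entries of an array $c$ with $n$ rows are written $c_{\rho,v}(\omega)$,
where $\rho\in\{1,2,3\}$, $v\in\mathcal W$ and
$\omega\in\Omega_n=\{1,\dots,n\}\times\{+,-\}$. The $6n$ entries with $v=e$ are
the \emph{roots} of $c$, denoted by $c_\rt$. Arrays are multiplied entrywise. A
function on rows is extended to arrays by summing over the rows. A
\emph{self-coupling} of a random array $Q$ is a jointly distributed pair
$(Q,Q')$ in which $Q'$ has the same law as $Q$.

\begin{lemma}\label{lem:w}
There is an algorithm that, given a Turing machine $\TM$, outputs $\mathcal W$
with $|\mathcal W|\ge2$ and an integer-valued function $w$ on rows. The
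function vanishes at the all-ones row and has the following properties.
\begin{enumerate}
\item[(a)] If $\TM$ halts, there are $N$ and permutations $\sigma_v$ of
$\Omega_N$, for $v\in\mathcal W$, with $\sigma_e$ the identity, such that $w$
vanishes on the group
\begin{equation}\label{eq:code}
\mathcal C=\{c:\ c_{\rho,v}(\omega)=c_{\rho,e}(\sigma_v\omega)
\text{ for all }\rho,v,\omega\}.
\end{equation}
\item[(b)] If $\TM$ does not halt, there is $\epsilon\in(0,1]$ such that, for
every $n$ and every random array $Q$ with $n$ rows,
\begin{equation}\label{eq:sound}
6n-H(Q_\rt)+\max\E\,w(QQ')\ge\epsilon n,
\end{equation}
where the maximum is over the self-couplings of $Q$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:w}. The maximum in (\ref{eq:sound}) is
nonnegative, since one may take $Q'=Q$. We may therefore multiply $w$ by $2^m$
without affecting (a) or (b). Its Fourier coefficients are then integers, and
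they sum to the value of $w$ at the all-ones row, which is zero. Hence there are
integers $n_\chi$, one for each character $\chi$ of $\{\pm1\}^{\mathcal A}$
including the trivial one, such that
\begin{equation}\label{eq:fourier}
\sum_\chi n_\chi=0,\qquad
w(c)=-\frac12\sum_\chi n_\chi\chi(c)=\sum_\chi n_\chi\ind\{\chi(c)=-1\}.
\end{equation}

\subsection{Uninformed Encoder with a Private Attribute}

A small example shows the mechanism. Let $Q$ be a random bit. Decoder 2 holds a
table of two random strings $V(0),V(1)$, and the encoder holds $Q$, $V(Q)$ and
another random string $R$. The pair $(Q,R)$ is private. Decoder 2 must produce
a table whose entry at $Q$ is $R$. The index $J=V(Q)\oplus R$ is independent of
$(Q,R)$, and the table $J\oplus V(\cdot)$ is correct, although decoder 2 has
learned nothing about $Q$. If the two tables are addressed by different bits,
the encoder can first send the sum of these bits under a secret key. We use
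many tables, and a key that is just long enough to send a coset of
(\ref{eq:code}).

Fix an integer $\ell\ge1$ and put $k=\ell^3$. We form two lists $\mathcal T$ and
$\mathcal P$ of \emph{addresses}, which are functions of an array with $\ell$
rows. Repeated addresses count as distinct members of a list.
\begin{itemize}
\item \emph{Short addresses}, with values in $\{\pm1\}$. For each of the $\ell$
rows and each $\chi$, the value of $\chi$ on that row is listed $n_\chi$ times
in $\mathcal T$ if $n_\chi>0$, and $|n_\chi|$ times in $\mathcal P$ if
$n_\chi<0$.
\item \emph{Long addresses}, with values in $\{\pm1\}^\ell$. For each
$(\rho,v,\pm)\in\mathcal A$ with $v\ne e$, the column $(\rho,v,\pm)$ is listed
in $\mathcal T$, and the root column $(\rho,e,\pm)$ is listed in $\mathcal P$.
\end{itemize}
Both lists have length $\tau=\tau_0\ell+m-6$, where
$\tau_0=\frac12\sum_\chi|n_\chi|$.

\begin{definition}\label{def:src}
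Let the following variables be independent and uniform: an array $Q$ with
$\ell$ rows; a string $V_\phi(u)\in\mathbb F_2^k$ for every $\phi\in\mathcal T$
and every $u$ in the value set of $\phi$; a string $R_\phi\in\mathbb F_2^k$ for
every $\phi\in\mathcal P$; and a key $C$ of $(m-6)\ell$ bits. Write
$V[Q]=(V_\phi(\phi(Q)))_{\phi\in\mathcal T}$ for the addressed entries. The
instance $\mathcal I(\TM,\ell)$ is
\begin{equation}
X=(Q,V[Q],R,C),\qquad Y=(V,C),\qquad S=(Q,R).
\end{equation}
A reconstruction $\hat x$ consists of a string
$\hat x_\phi(u)\in\mathbb F_2^k$ for every $\phi\in\mathcal P$ and every $u$ in
the value set of $\phi$. The distortion is $0$ if
$\hat x_\phi(\phi(Q))=R_\phi$ for all $\phi\in\mathcal P$, and $1$ otherwise.
\end{definition}

\begin{theorem}\label{th:main}
The instance $\mathcal I(\TM,\ell)$ is computable from $(\TM,\ell)$ and has the
following properties.
\begin{enumerate}
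\item[(a)] If $\TM$ halts, then for every $\ell$ it has a perfect code with a
deterministic encoder.
\item[(b)] If $\TM$ does not halt, there is $\gamma>0$ such that, for all
sufficiently large $\ell$, every code of every blocklength with
$D\le\ell^{-5}$ has $L\ge\gamma\ell$.
\end{enumerate}
Consequently, for every $c>0$, no algorithm distinguishes the instances that
have a perfect code from those with $\Gamma(0)\le H(S)-c$.
\end{theorem}

\textit{Proof sketch}: \textit{Converse}: By Lemma \ref{lem:id}, a code with
small leakage leaves decoder 2 with about $6\ell$ bits of uncertainty per symbol
about $Q$. Draw several source sequences from the decoder's posterior. We show
that they cannot address many more entries of $V$ than entries of $\hat x$.
With $\ell^2$ additional sequences, this count is dominated by the long
addresses, and it shows that almost all the uncertainty lies in the roots. With
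one additional sequence, it is dominated by the short addresses, and it bounds
$\E\,w(QQ')$. Lemma \ref{lem:w}(b) then limits the uncertainty in the roots to
about $(6-\epsilon)\ell$.

\textit{Achievable scheme}: The encoder uses the key to send the coset of $Q^N$
modulo $\mathcal C^\ell$. On a coset, the addresses from $\mathcal T$ and from
$\mathcal P$ can be paired so that each determines its partner. Every pair is
then treated as in the example. The details are in Appendix \ref{app:main}.

\section{Results for Related Privacy Problems}\label{sec:rel}

\subsection{Lossless Function Computation}

Suppose that decoder 2 must recover $f(X_i,Y_i)$ at every position, for a given
function $f$. Without privacy, the optimal rate has a single-letter formula
\cite{OR}; privacy constraints are studied in \cite{TL}. We take the distortion
to be the average probability of a symbol error.

\begin{theorem}\label{th:fun}
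For every $c>0$, no algorithm that is given $p(x,y,s)$ and $f$ distinguishes the
following two cases: some code computes $f$ without error with $J$ independent
of $S^n$; or all codes with sufficiently small error probability have $L\ge c$.
\end{theorem}

\begin{IEEEproof}
Start from $\mathcal I(\TM,\ell)$ and add a query $T$ to the side information.
With probability $1-\ell^{-2}$ the query is blank. Otherwise, a member $\phi$ of
$\mathcal P$ is selected uniformly and $T=(\phi,\phi(Q))$. These choices are
independent of all other variables. Let $f=R_\phi$ if $\phi$ is selected, and
$f=0$ if the query is blank. A perfect code for $\mathcal I(\TM,\ell)$ answers
every query correctly.

Conversely, take a code with symbol error probability $\delta$. Define
$\hat x_{i,\phi}(u)$ to be the decoder's output at position $i$ when $T_i$ is
replaced by $(\phi,u)$. Whether $\hat x_{i,\phi}(\phi(Q_i))=R_{i,\phi}$ is
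independent of the selection made at position $i$. These tables therefore have
distortion at most $\tau\ell^2\delta$, which is below $\ell^{-5}$ if
$\delta\le\ell^{-9}$ and $\ell$ is large. Also $H(T)\le1$ for large $\ell$. The
converse in Appendix \ref{app:main} now applies with $(Y,T)$ in place of $Y$.
The only change is that $H(X|Y)$ decreases by at most one bit, so the term $2n$
in (\ref{eq:leak}) becomes $3n$, and (\ref{eq:Lam}) still holds. Thus parts (a)
and (b) of Theorem \ref{th:main} carry over, with $\ell^{-9}$ in place of
$\ell^{-5}$, and undecidability follows in the same way.
\end{IEEEproof}

\subsection{Privacy of a Part of the Side Information}

The private variable can be placed in the side information, as in \cite{TSP},
once decoder 1 has side information $Z$ of its own.

\begin{corollary}
Let decoder 2 observe $(Y,Y')$, let decoder 1 observe $Z$, and define the
leakage as $\frac1nI(Y'^n;J|Z^n)$. Then the conclusion of Theorem \ref{th:main}
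holds for this leakage.
\end{corollary}

\begin{IEEEproof}
Regard $S$ as a bit string. Let $Y'$ be a uniform string of the same length,
independent of $(X,Y)$, and put $Z=S\oplus Y'$. Then $Y'^n$ does not help
decoder 2, and $Z^n$ is independent of $(S^n,J)$. Hence
$I(Y'^n;J|Z^n)=I(S^n;J|Z^n)=I(S^n;J)$.
\end{IEEEproof}

\subsection{Single-Letter Bounds}

Call a real function $B$ of the instance \emph{upper semicomputable} if an
algorithm, given the instance, lists rational numbers whose infimum is $B$. A
finite-letter optimization of mutual informations with computable cardinality
bounds has this property. So does the infimum of such expressions over any
effectively listed family, such as all rational auxiliary channels.

\begin{corollary}
If $B$ is upper semicomputable and $B\ge\Gamma(0)$ on all instances, then
$B-\Gamma(0)$ is unbounded. In particular, no algorithm approximates
$\Gamma(0)$ to within an additive constant.
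\end{corollary}

\begin{IEEEproof}
Suppose that $B\le\Gamma(0)+c$ always. By Theorem \ref{th:main}, $\TM$ fails to
halt if and only if $B<H(S)$ on $\mathcal I(\TM,\ell)$ for some $\ell$. Since
$H(S)=m\ell+\tau k$ is a known integer, the machines that do not halt could be
enumerated, which is impossible. An approximation to within $c$, increased by
$c$, would be such a bound $B$.
\end{IEEEproof}

\begin{remark}
For a given blocklength, the existence of a deterministic perfect code can be
checked by exhaustive search. Hence no computable function of the instance
bounds the blocklength that such codes require.
\end{remark}

\section{Concluding Remarks}\label{sec:end}

Whether an informed decoder can be served while a private attribute is hidden
from an uninformed one is undecidable, and the minimal leakage cannot be
approximated. The structural assumptions behind the known single-letter
results therefore cannot all be removed. Two questions are not settled here.
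Our alphabets grow with $\TM$ and $\ell$, so we do not obtain a single source
whose maximal equivocation is an uncomputable number. Also, the converse uses
the fact that the encoder does not see the unaddressed table entries, so it
does not cover an encoder that knows $Y^n$.

\appendix

\subsection{Proof of Theorem \ref{th:main}}\label{app:main}

\textit{Converse}: Suppose that $\TM$ does not halt, and let $\epsilon$ be as in
Lemma \ref{lem:w}(b). Since $\tau k=O(\ell^4)$, we may assume that
$\tau kD\le1$. We may also assume that $L\le\ell$, as otherwise there is nothing
to prove. Boldface letters denote blocks of length $n$.

Let $\mathbf N$ be the list of all
$R_{i,\phi}\oplus\hat X_{i,\phi}(\phi(Q_i))$. Its $i$th block of $\tau k$ bits
is nonzero only if the distortion at position $i$ is $1$. Therefore
\begin{equation}\label{eq:N}
H(\mathbf N)\le n(1+\tau kD)\le2n.
\end{equation}
The block $\bX$ is a function of $(\bQ,\mathbf N,\bY,J)$. Moreover,
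$H(X|Y)=m\ell+\tau k$ and $H(X|S)=\tau k+(m-6)\ell$. With
$\Lambda=H(\bX|\bS,J)$, Lemma \ref{lem:id} gives
\begin{equation}\label{eq:leak}
nL\ge6\ell n-H(\bQ|\bY,J)+\Lambda-2n.
\end{equation}
Since $H(\bQ)=m\ell n$ and $L\le\ell$, it follows that
\begin{equation}\label{eq:Lam}
\Lambda\le m\ell n.
\end{equation}

\emph{1) Counting addressed entries.} Let $1\le K\le\ell^2$. Put $\bX_0=\bX$,
and let $\bX_1,\dots,\bX_K$ be any random variables such that each
$(\bX_j,\bY,J)$ has the same law as $(\bX,\bY,J)$. We use the subscript $j$ for
all quantities derived from $\bX_j$, and write
$\bQ_*=(\bQ_0,\dots,\bQ_K)$. Let $a$ be the number of entries $V_{i,\phi}(u)$
that are addressed by some $\bQ_j$ but not by $\bQ_0$. Let $b$ be the number of
entries $\hat X_{i,\phi}(u)$ with the same property. Both are functions of
$\bQ_*$. We claim that
\begin{equation}\label{eq:count}
\E a-\E b\le3mn.
\end{equation}

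Let $\bar V$ be the list of the entries of $V^n$ that are not addressed by
$\bQ_0$. It has a fixed number $\bar n$ of entries. It is uniform and
independent of $(\bX,J)$, because $J$ is generated from $\bX$. Let $V'$ be its
sublist of $a$ entries defined above. Then
\[
k\bar n-Km\ell n\le H(\bar V|\bX,J,\bQ_*)
\le H(V'|\bX,J,\bQ_*)+k(\bar n-\E a),
\]
where the first inequality uses $H(\bQ_1,\dots,\bQ_K)\le Km\ell n$.

On the other hand, $\bX_j$ contains the entries of $V^n$ addressed by $\bQ_j$,
and $\bS_j=(\bQ_j,\bR_j)$. Hence
\begin{align*}
H(V'|\bX,J,\bQ_*)
&\le H(\bR_1,\dots,\bR_K|\bR_0,\bQ_*)+\sum_{j=1}^KH(\bX_j|\bS_j,J)\\
&\le k\E b+2(K+1)n+K\Lambda.
\end{align*}
For the last step, note that all the copies share the reconstruction
$\hat X^n=g(J,\bY)$. Given $\bR_0$ and $\bQ_*$, the blocks $\bR_j$ are thus
determined by $\mathbf N_0,\dots,\mathbf N_K$ and by $b$ entries of $\hat X^n$,
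and (\ref{eq:N}) applies to each $\mathbf N_j$.

Combining the two bounds with (\ref{eq:Lam}) gives
\[
k(\E a-\E b)\le2Km\ell n+2(K+1)n\le3Km\ell n.
\]
Since $k=\ell^3$ and $K\le\ell^2$, this proves (\ref{eq:count}).

\emph{2) Uncertainty outside the roots.} Take $K=\ell^2$, and let
$\bX_0,\dots,\bX_K$ be conditionally i.i.d.\ given $(\bQ_\rt,\bY,J)$. The copies
have the same roots, so the long addresses in $\mathcal P$ contribute nothing to
$b$. Each short address contributes at most one. Thus $b\le\tau_0\ell n$, and
$\E a\le(\tau_0\ell+3m)n$ by (\ref{eq:count}).

For a position $i$ and a long address $\phi\in\mathcal T$, let $q_{i,\phi}$ be
the probability that the value of $\phi$ at position $i$ in copy $0$ occurs in
no other copy. By symmetry, each copy $j\ge1$ has a value occurring in no other
copy with the same probability. Each such value is counted in $a$. Hence
\[
\sum_{i,\phi}q_{i,\phi}\le\frac{\E a}{K}\le\frac{(\tau_0\ell+3m)n}{\ell^2}.
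\]
Given the other copies, $\phi(Q_i)$ can be described by naming a copy with the
same value, or by declaring that there is none and giving $\ell$ bits. By
conditional independence,
\[
H(\phi(Q_i)|\bQ_\rt,\bY,J)\le\log(K+1)+\ell q_{i,\phi}.
\]
The long addresses in $\mathcal T$ are exactly the non-root columns. Summing
over them gives
\begin{equation}\label{eq:nonroot}
H(\bQ|\bQ_\rt,\bY,J)\le n\bigl[m\log(\ell^2+1)+\tau_0+3m\bigr].
\end{equation}

\emph{3) Uncertainty in the roots.} Regard $\bQ$ as an array with $\ell n$ rows.
For each value of $(\bY,J)$, choose a self-coupling $(\bQ_0,\bQ_1)$ of the
conditional law of $\bQ$ that maximizes $\E\,w(\bQ_0\bQ_1)$. Extend $\bQ_1$ to
$\bX_1$ using the conditional law of $\bX$ given $(\bQ,\bY,J)$, and apply
(\ref{eq:count}) with $K=1$. By (\ref{eq:fourier}), the short addresses
contribute exactly $w(\bQ_0\bQ_1)$ to $a-b$. The long addresses contribute at
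least $-mn$. Therefore $\E\,w(\bQ_0\bQ_1)\le4mn$. Averaging (\ref{eq:sound})
over $(\bY,J)$ now gives
\begin{equation}\label{eq:root}
H(\bQ_\rt|\bY,J)\le(6-\epsilon)\ell n+4mn.
\end{equation}
From (\ref{eq:leak}), (\ref{eq:nonroot}) and (\ref{eq:root}),
\[
L\ge\epsilon\ell-m\log(\ell^2+1)-\tau_0-7m-2.
\]
The constants $\epsilon$, $m$ and $\tau_0$ do not depend on $\ell$, so (b) holds
with $\gamma=\epsilon/2$.

\textit{Achievability}: Suppose that $\TM$ halts, and take $N$ and $\mathcal C$
from Lemma \ref{lem:w}(a). We use blocklength $N$. Split $Q^N$ into $\ell$
layers, where the $j$th layer consists of the $j$th rows of $Q_1,\dots,Q_N$.
Each layer is an array with $N$ rows. Since $|\mathcal C|=2^{6N}$, the coset of
$Q^N$ modulo $\mathcal C^\ell$ is described by a string $\Sigma$ of
$(m-6)\ell N$ bits.

We pair the $N\tau$ addresses $(i,\phi)$, $\phi\in\mathcal T$, with the $N\tau$
addresses $(i',\phi')$, $\phi'\in\mathcal P$, so that paired addresses agree on
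$\mathcal C^\ell$. For the short addresses, (\ref{eq:fourier}) and Lemma
\ref{lem:w}(a) give
\[
\sum_{i=1}^N\sum_\chi n_\chi\chi(c_i)=0\qquad\text{for all }c\in\mathcal C,
\]
where $c_i$ is the $i$th row of $c$. Each map $c\mapsto\chi(c_i)$ is a character
of $\mathcal C$, and distinct characters are linearly independent. Thus, in each
layer, every character of $\mathcal C$ occurs equally often in the two lists,
which gives the pairing. For the long addresses, pair the column $(\rho,v)$ at
$\omega$ with the copy of the root column at $\sigma_v\omega$ that was listed
for $(\rho,v)$. This is a bijection because $\sigma_v$ is a permutation, and the
two columns agree on $\mathcal C^\ell$ by (\ref{eq:code}).

The encoder sends $\Sigma\oplus C^N$ and, for every pair, the string
\[
J_{i',\phi'}=V_{i,\phi}(\phi(Q_i))\oplus R_{i',\phi'}.
\]
Given $S^N$, the key and the addressed entries are independent and uniform, and
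each is used once. Hence $J$ is independent of $S^N$.

Addresses are group homomorphisms, so the product
$z=\phi(Q_i)\phi'(Q_{i'})$ of two paired addresses depends only on the coset.
Decoder 2 recovers $\Sigma$, computes $z$, and sets
\[
\hat x_{i',\phi'}(u)=J_{i',\phi'}\oplus V_{i,\phi}(zu).
\]
At $u=\phi'(Q_{i'})$ this equals $R_{i',\phi'}$, so the code is perfect.

\textit{Undecidability}: Suppose that an algorithm distinguishes the two cases
in the theorem for some $c$. Run it in parallel on $\mathcal I(\TM,\ell)$ for
all $\ell$. If $\TM$ halts, it never reports the second case, by (a). If $\TM$
does not halt, it reports the second case for all large $\ell$, by (b). This
enumerates the machines that do not halt, a contradiction. \hfill\IEEEQEDclosed

\subsection{Proof of Lemma \ref{lem:w}}\label{app:w}

We use three published results. For a function $f:\{\pm1\}^I\to\{\pm1\}$ and a
uniform $\xi\in\{\pm1\}^I$, write $\hat f(j)=\E f(\xi)\xi_j$ and
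$W(f)=\sum_j\hat f(j)^2$.
\begin{enumerate}
\item[(F1)] \emph{Subgroup tests} \cite[Sec.~7]{BCLV}, \cite{BCV}. An algorithm
maps $\TM$ to a finite set of generators, a finite set $\mathcal K$ of words in
the free group on them, and a family $\mathcal E$ of subsets of $\mathcal K$.
Given an action $\sigma$ of the free group on a finite set, call a point
$\omega$ \emph{accepted} if
$\{u\in\mathcal K:\sigma_u\omega=\omega\}\in\mathcal E$. If $\TM$ halts, some
action on a nonempty finite set has all its points accepted. Otherwise there is
$\lambda>0$ such that, in every finite action, at least a fraction $\lambda$ of
the points are not accepted. (In the terminology of \cite{BCLV}, a point is
accepted if its stabilizer passes all the challenges of the test.)
\item[(F2)] \emph{Marton's inequality} \cite{Marton}. A random vector in
$\{\pm1\}^I$ with entropy $|I|-h$ can be coupled with a uniform vector so that
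their expected Hamming distance is at most $\sqrt{|I|h}$.
\item[(F3)] \emph{The FKN theorem} \cite{FKN}, \cite[Sec.~2.5]{OD}. There is an
absolute constant $C_0$ such that every $f:\{\pm1\}^I\to\{\pm1\}$ differs from
one of the functions $\pm\xi_j$ with probability at most $C_0(1-W(f))$.
\end{enumerate}

\textit{Removing negations}: Take an alphabet with letters $s$ and $s^{-1}$ for
each generator $s$, a letter $t$, and letters $h_{u,1},h_{u,2},h_{u,3}$ for each
$u\in\mathcal K$. An \emph{assignment} gives an arbitrary permutation of a
finite set to each letter, and extends to words by
$\sigma_{vs}=\sigma_v\sigma_s$. Write $[v]$ for the statement
$\sigma_v\omega=\omega$. Consider the formula
\begin{equation}\label{eq:formula}
\bigwedge_s[ss^{-1}]\ \wedge\
\bigvee_{E\in\mathcal E}\Bigl(\bigwedge_{u\in E}[u]\ \wedge
\bigwedge_{u\in\mathcal K\setminus E}\ \bigvee_{j=1}^3
\bigl([h_{u,j}]\wedge[u^{-1}th_{u,j}u]\bigr)\Bigr).
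\end{equation}
It has no negations. Put it in conjunctive normal form, and add $[t]$ to every
clause so that no clause is empty. A clause $\kappa$ is then a nonempty set of
words, and $\omega$ satisfies it if one of these words fixes $\omega$. For
$\omega=(i,\pm)$, write $\bar\omega=(i,\mp)$. The clauses have two properties.
\begin{enumerate}
\item[(P1)] If $\TM$ halts, some assignment on some $\Omega_N$ has
$\sigma_t\omega=\bar\omega$ and satisfies every clause at every point.
\item[(P2)] Otherwise there is $\lambda'>0$ such that, in every assignment, at
least a fraction $\lambda'$ of the points violate a clause or are fixed by
$\sigma_t$.
\end{enumerate}

For (P1), take the action of (F1) on $\{1,\dots,N\}$, and let it act on the
first coordinate of $\Omega_N$. For each $u\in\mathcal K$, color
$\{1,\dots,N\}$ with three colors so that $i$ and $\sigma_ui$ have different
colors whenever they are distinct. Let $h_{u,j}$ fix the points $(i,\pm)$ for
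which $i$ has color $j$, and let it act as $t$ elsewhere. If $u$ moves
$\omega$, and $\omega$ has color $j$, then both $[h_{u,j}]$ and
$[u^{-1}th_{u,j}u]$ hold. So (\ref{eq:formula}) holds everywhere.

For (P2), suppose that all but a fraction $\delta$ of the points satisfy every
clause and are moved by $\sigma_t$. These points satisfy (\ref{eq:formula}), so
$\sigma_{s^{-1}}$ agrees with $\sigma_s^{-1}$ on them. Replacing the former by
the latter changes each word in (\ref{eq:formula}) on a fraction $O(\delta)$ of
the points. After this replacement, $[u]$, $[h_{u,j}]$ and $[u^{-1}th_{u,j}u]$
together imply $[t]$. Hence all but a fraction $O(\delta)$ of the points are
accepted, and (F1) bounds $\delta$ from below.

\textit{The weight}: Let $\mathcal W$ consist of the empty word $e$, all the
letters, and all prefixes of the words in the clauses. For $v\ne e$, write
$v=v's$, where $s$ is the last letter of $v$. Call the pairs $(\rho,v)$ with
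$v\ne e$ \emph{types}, and number them from $1$ to $g$. To type number $i$ give
the weight
\[
p_{\rho,v}=(g+1)^{g+1}+(g+1)^i,
\]
and put $P_\rho=\sum_{v\ne e}p_{\rho,v}$. These weights have the following
property.
\begin{enumerate}
\item[(U)] A multiset of types with total weight $P_\rho$ contains each type
$(\rho,v)$ exactly once, and nothing else.
\end{enumerate}
Indeed, such a multiset has at most $g/3$ members, since
$P_\rho<(g/3+1)(g+1)^{g+1}$. Its weights therefore add without carries in base
$g+1$, and (U) follows by comparing digits.

Let $b_v$, for $v\ne e$, be distinct powers of two. On arrays, define
\begin{align*}
\Phi_1(c)&=\sum_\omega\sum_{\rho}\sum_{v\ne e}
p_{\rho,v}\bigl(c_{\rho,v}(\omega)-c_{\rho,e}(\omega)\bigr),\\
\Phi_3(c)&=\sum_\omega\sum_{v=v's}b_v
\bigl(c_{1,v}c_{2,s}c_{3,s}-c_{1,v'}c_{2,e}c_{3,e}\bigr)(\omega),\\
\Psi(c)&=\sum_\omega\Bigl(\ind\{c_{1,t}(\omega)\ne c_{1,e}(\bar\omega)\}
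+\sum_\kappa\prod_{v\in\kappa}
\ind\{c_{1,v}(\omega)\ne c_{1,e}(\omega)\}\Bigr).
\end{align*}
Each of these is a sum over rows, and each vanishes at the all-ones array. We
set
\[
\Phi=\mu\Phi_1+\Phi_3,\qquad w=\Phi+\Psi,
\]
where the integer $\mu>2\sum_vb_v$ is fixed in Step 2 below. Note that $\Phi$ is
odd and that $\Psi\ge0$.

\textit{Proof of (a)}: Use the assignment in (P1), and let $c\in\mathcal C$.
Then $\Phi_1(c)=0$, because each $\sigma_v$ is a permutation. For $v=v's$,
\[
(c_{1,v}c_{2,s}c_{3,s})(\omega)=(c_{1,v'}c_{2,e}c_{3,e})(\sigma_s\omega),
\]
so $\Phi_3(c)=0$. Finally, $\Psi(c)=0$, because $\sigma_t\omega=\bar\omega$ and
every clause contains a word that fixes $\omega$.

\textit{Proof of (b)}: Let $0<\delta\le1$. Suppose that
$H(Q_\rt)\ge(6-\delta)n$ and that $\E\,w(QQ')\le\delta n$ for every
self-coupling. We construct an assignment on $\Omega_n$ in which only
$O(\delta^{1/3}n)$ points violate a clause or are fixed by $\sigma_t$. Constants
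in $O(\cdot)$ depend only on $\TM$. By (P2), $\delta$ is then bounded from below
by a positive constant. This proves (b), since $6n-H(Q_\rt)$ and the maximum in
(\ref{eq:sound}) are both nonnegative.

Below, $\alpha$ ranges over the positions of the array, and $I$ is the set of
the $6n$ root positions.

\emph{Step 1: From an inequality to an identity.} By (F2), we may couple $Q$
with a uniform $\xi\in\{\pm1\}^I$ so that $Q_\rt$ and $\xi$ differ in
$O(\delta^{1/2}n)$ positions on average. Given any pair $(\xi,\xi')$ of uniform
vectors, apply the channel from $\xi$ to $Q$ independently to its two members.
The result is a self-coupling of $Q$.

First take $\xi'=-\xi$. The function $\Phi$ vanishes at the array with all
entries $-1$. Changing a non-root entry from $-1$ to $+1$ raises $\Phi$ by at
least $2\mu-4\sum_vb_v\ge1$, and changing a root entry alters it by $O(1)$. On
average, $QQ'$ has $O(\delta^{1/2}n)$ roots equal to $+1$, and
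$\E\,\Phi(QQ')\le\delta n$. Therefore
\[
\sum_\alpha\Pr(Q_\alpha=Q'_\alpha)=O(\delta^{1/2}n).
\]

Put $F_\alpha(\xi)=\E[Q_\alpha|\xi]$. For a non-root position $\alpha$, let
$y_\alpha(\xi)$ be the sign of $F_\alpha(\xi)-F_\alpha(-\xi)$, with ties broken
by a fixed coordinate of $\xi$. Then $y_\alpha$ is odd. Since
$|x-x'|/2\ge-xx'$ for $x,x'\in[-1,1]$,
\[
\E\,Q_\alpha y_\alpha(\xi)=\tfrac12\E|F_\alpha(\xi)-F_\alpha(-\xi)|
\ge-\E F_\alpha(\xi)F_\alpha(-\xi)=-\E\,Q_\alpha Q'_\alpha.
\]
That is, $\Pr(Q_\alpha\ne y_\alpha(\xi))\le\Pr(Q_\alpha=Q'_\alpha)$. For a root
position, put $y_\alpha(\xi)=\xi_\alpha$. The arrays $Q$ and $y(\xi)$ then
differ in $O(\delta^{1/2}n)$ positions on average.

It follows that $\E\,w(y(\xi)y(\xi'))\le O(\delta^{1/2}n)$ for every pair
$(\xi,\xi')$ of uniform vectors. Replacing $\xi'$ by $-\xi'$ reverses the sign
of $\Phi$, while $\Psi$ remains nonnegative. Hence, uniformly over all such
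pairs,
\begin{equation}\label{eq:null}
\bigl|\E\,\Phi(y(\xi)y(\xi'))\bigr|=O(\delta^{1/2}n),\qquad
\E\,\Psi(y(\xi)y(\xi'))=O(\delta^{1/2}n).
\end{equation}

\emph{Step 2: Each entry copies one root.} Fix signs $\zeta_j$, $j\in I$, and
let $\theta=\delta^{1/6}$. Obtain $\xi'$ by multiplying the $\xi_j$ by
independent random signs with means $\theta\zeta_j$. For an odd $\pm1$-valued
function $f$, the Fourier expansion gives
\begin{equation}\label{eq:noise}
\Bigl|\E f(\xi)f(\xi')-\theta\sum_j\zeta_j\hat f(j)^2\Bigr|\le\theta^3.
\end{equation}
Each of the $O(n)$ monomials of $\Phi$, evaluated at $y(\xi)y(\xi')$, has the
form $f(\xi)f(\xi')$. Here $f$ is a product of one or three of the $y_\alpha$,
and so it is odd.

Let $p_\alpha$ be the weight of the type of $\alpha$. For a root position $j$
with first index $\rho(j)$, define
\[
\eta_j=\sum_{\alpha\notin I}p_\alpha\hat y_\alpha(j)^2-P_{\rho(j)},
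\qquad\Delta=\sum_{j\in I}|\eta_j|.
\]
By (\ref{eq:noise}), $\E\,\Phi(y(\xi)y(\xi'))$ equals
\[
\theta\sum_j\zeta_j\Bigl(\mu\eta_j+\sum_f\pm b_f\hat f(j)^2\Bigr)
+O(\theta^3n),
\]
where $f$ ranges over the products belonging to the monomials of $\Phi_3$, and
$\pm b_f$ are their coefficients. Choose each $\zeta_j$ to be the sign of its
coefficient, and apply (\ref{eq:null}). This gives
\begin{equation}\label{eq:boot}
\mu\Delta\le\sum_fb_fW(f)+O(\delta^{1/3}n).
\end{equation}

We now bound the sum in (\ref{eq:boot}) by a multiple of $\Delta$. The symbol
$\lesssim$ hides constants that are computable from $\mathcal W$ and $C_0$ and
\emph{do not depend on} $\mu$. Since
$\sum_j\eta_j=-\sum_{\alpha\notin I}p_\alpha(1-W(y_\alpha))$, we have
$\sum_\alpha(1-W(y_\alpha))\le\Delta$. By (F3), each $y_\alpha$ differs from
some function $\pm\xi_{\pi(\alpha)}$ with a probability $e_\alpha$, where
\[
\sum_\alpha e_\alpha\lesssim\Delta.
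\]
For roots we take $\pi(\alpha)=\alpha$ and $e_\alpha=0$. We have
$\hat y_\alpha(\pi(\alpha))^2=(1-2e_\alpha)^2$, so Parseval's identity gives
\[
\sum_j\bigl|\hat y_\alpha(j)^2-\ind\{j=\pi(\alpha)\}\bigr|\le8e_\alpha.
\]
Consequently,
\[
\sum_{j\in I}\Bigl|\sum_{\alpha\notin I:\ \pi(\alpha)=j}p_\alpha
-P_{\rho(j)}\Bigr|\lesssim\Delta.
\]

Call $j$ \emph{regular} if its term in this sum is zero. The terms are integers,
so the number of irregular $j$ is $\lesssim\Delta$. By (U), a regular $j$ has
exactly one non-root preimage of each type $(\rho(j),v)$, and no other non-root
preimage. Call a non-root position $\alpha$ regular if $\pi(\alpha)$ is regular.
Each type $(\rho,v)$ has $2n$ positions, and there are $2n$ roots with first
index $\rho$. Hence the number of irregular $\alpha$ is also $\lesssim\Delta$.

Consider a product $f=y_\alpha y_{\alpha'}y_{\alpha''}$ in (\ref{eq:boot}) whose
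non-root factors are regular. The roots $\pi(\alpha)$, $\pi(\alpha')$,
$\pi(\alpha'')$ have first indices $1$, $2$, $3$, so they are distinct. The
product of the corresponding coordinates of $\xi$ has no Fourier terms of degree
one. Therefore $W(f)\le4(e_\alpha+e_{\alpha'}+e_{\alpha''})$. For the remaining
products we use $W(f)\le1$. Each position occurs in at most $2|\mathcal W|$
products, so
\[
\sum_fb_fW(f)\le C_1\Delta
\]
for a computable constant $C_1$ that does not depend on $\mu$. We fix $\mu$ to
be an integer larger than both $C_1+1$ and $2\sum_vb_v$. Then (\ref{eq:boot})
gives $\Delta=O(\delta^{1/3}n)$.

\emph{Step 3: The permutations compose correctly.} Change $\pi$ at the irregular
positions so that, for each type $(\rho,v)$, it maps the position
$(\rho,v,\omega)$ to $(\rho,e,\pi_{\rho,v}\omega)$ for a permutation
$\pi_{\rho,v}$ of $\Omega_n$. Let $\pi_{\rho,e}$ be the identity.

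For a fixed $z=(z_1,z_2,z_3)\in\{\pm1\}^I$, apply (\ref{eq:null}) to the pair
$(\xi,z\xi)$. On average, the array $y(\xi)y(z\xi)$ differs in
$O(\delta^{1/3}n)$ positions from the array
\[
c^z_{\rho,v}(\omega)=z_\rho(\pi_{\rho,v}\omega).
\]
Also $\Phi_1(c^z)=0$. Hence, uniformly in $z$,
\begin{equation}\label{eq:z}
|\Phi_3(c^z)|=O(\delta^{1/3}n),\qquad\Psi(c^z)=O(\delta^{1/3}n).
\end{equation}

Define the assignment by $\sigma_s=\pi_{2,s}$ for every letter $s$. Then
$\Phi_3(c^z)=\sum_\omega z_2(\omega)G_\omega(z_1,z_3)$, where
\[
G_\omega=\sum_{v=v's}b_v\Bigl(
z_1(\pi_{1,v}\sigma_s^{-1}\omega)\,z_3(\pi_{3,s}\sigma_s^{-1}\omega)
-z_1(\pi_{1,v'}\omega)\,z_3(\omega)\Bigr).
\]
Draw $z_1$ and $z_3$ uniformly, and let $z_2(\omega)$ be the sign of $G_\omega$.
By (\ref{eq:z}), $\sum_\omega\E|G_\omega|=O(\delta^{1/3}n)$. If the polynomial
$G_\omega$ is not zero, it has a nonzero integer Fourier coefficient, and then
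$\E|G_\omega|\ge1$. Thus $G_\omega$ is the zero polynomial for all but
$O(\delta^{1/3}n)$ points $\omega$.

Fix such a point and a monomial in $z_1,z_3$. The words $v$ whose first term is
this monomial, and the words $v$ whose second term is this monomial, have the
same total weight $\sum b_v$. Since the $b_v$ are distinct powers of two, the
two sets of words coincide. So the two terms of each $v$ are the same monomial,
and in particular
\[
\pi_{1,v}\sigma_s^{-1}\omega=\pi_{1,v'}\omega.
\]
Thus $\pi_{1,v}$ and $\pi_{1,v'}\sigma_s$ differ at $O(\delta^{1/3}n)$ points.
By induction on the length of $v$, the same is true of $\pi_{1,v}$ and
$\sigma_v$, for every $v\in\mathcal W$.

\emph{Step 4: The clauses hold.} Average $\Psi(c^z)$ over a uniform $z$. A point
with $\pi_{1,t}\omega\ne\bar\omega$ contributes at least $1/2$. Now suppose that
$\pi_{1,v}\omega\ne\omega$ for all $v$ in some clause $\kappa$. With probability
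at least $2^{-|\kappa|}$, all the signs $z_1(\pi_{1,v}\omega)$, $v\in\kappa$,
are opposite to $z_1(\omega)$. So such a point contributes at least
$2^{-|\kappa|}$. By (\ref{eq:z}), there are $O(\delta^{1/3}n)$ points of either
kind. By Step 3, all but $O(\delta^{1/3}n)$ points therefore satisfy every
clause under $\sigma$ and have $\sigma_t\omega=\bar\omega\ne\omega$. This is the
required assignment. \hfill\IEEEQEDclosed

\begin{thebibliography}{99}

\bibitem{TSP} R. Tandon, L. Sankar, and H. V. Poor, ``Discriminatory lossy
source coding: Side information privacy,'' \emph{IEEE Trans. Inf. Theory},
vol.~59, no.~9, 2013.

\bibitem{HB} C. Heegard and T. Berger, ``Rate distortion when side information
may be absent,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~6, 1985.

\bibitem{Kaspi} A. H. Kaspi, ``Rate-distortion function when side-information
may be present at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~6,
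1994.

\bibitem{WZ} A. D. Wyner and J. Ziv, ``The rate-distortion function for source
coding with side information at the decoder,'' \emph{IEEE Trans. Inf. Theory},
vol.~22, no.~1, 1976.

\bibitem{Yamamoto} H. Yamamoto, ``A source coding problem for sources with
additional outputs to keep secret from the receiver or wiretappers,''
\emph{IEEE Trans. Inf. Theory}, vol.~29, no.~6, 1983.

\bibitem{SRP} L. Sankar, S. R. Rajagopalan, and H. V. Poor, ``Utility-privacy
tradeoffs in databases: An information-theoretic approach,'' \emph{IEEE Trans.
Inf. Forensics Security}, vol.~8, no.~6, 2013.

\bibitem{PR} V. Prabhakaran and K. Ramchandran, ``On secure distributed source
coding,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2007.

\bibitem{GEP} D. G\"und\"uz, E. Erkip, and H. V. Poor, ``Lossless compression
with security constraints,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2008.

\bibitem{VP} J. Villard and P. Piantanida, ``Secure multiterminal source coding
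with side information at the eavesdropper,'' \emph{IEEE Trans. Inf. Theory},
vol.~59, no.~6, 2013.

\bibitem{GSBP} O. G\"unl\"u, R. F. Schaefer, H. Boche, and H. V. Poor, ``Private
key and decoder side information for secure and private source coding,''
\emph{Entropy}, vol.~24, no.~12, 2022.

\bibitem{AAL} S. Asoodeh, F. Alajaji, and T. Linder, ``Lossless secure source
coding: Yamamoto's setting,'' in \emph{Proc. Allerton Conf. Commun., Control,
Comput.}, 2015.

\bibitem{BCLV} L. Bowen, M. Chapman, A. Lubotzky, and T. Vidick, ``The
Aldous--Lyons conjecture I: Subgroup tests,'' arXiv:2408.00110, 2024.

\bibitem{BCV} L. Bowen, M. Chapman, and T. Vidick, ``The Aldous--Lyons
conjecture II: Undecidability,'' arXiv:2501.00173, 2025.

\bibitem{MIP} Z. Ji, A. Natarajan, T. Vidick, J. Wright, and H. Yuen,
``$\mathsf{MIP}^*=\mathsf{RE}$,'' arXiv:2001.04383, 2020.

\bibitem{Li} C. T. Li, ``Undecidability of network coding, conditional
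information inequalities, and conditional independence implication,''
\emph{IEEE Trans. Inf. Theory}, vol.~69, no.~6, 2023.

\bibitem{KY} L. K\"uhne and G. Yashfe, ``On entropic and almost multilinear
representability of matroids,'' arXiv:2206.03465, 2022.

\bibitem{Yashfe} G. Yashfe, ``On the recognition problem for limits of entropy
functions,'' arXiv:2509.06302, 2025.

\bibitem{HLL} M. Huang, Y. Liu, and Y. Liu, ``Sub-optimality of Marton's inner
bound for the two-receiver broadcast channel,'' arXiv:2608.19869, 2026.

\bibitem{IKMOP} Y. Ishai, E. Kushilevitz, S. Meldgaard, C. Orlandi, and
A. Paskin-Cherniavsky, ``On the power of correlated randomness in secure
computation,'' in \emph{Proc. Theory of Cryptography Conf.}, 2013.

\bibitem{ZY} Z. Zhang and R. W. Yeung, ``On characterization of entropy function
via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~4,
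1998.

\bibitem{WW} H. N. Ward and J. A. Wood, ``Characters and the equivalence of
codes,'' \emph{J. Combin. Theory Ser. A}, vol.~73, no.~2, 1996.

\bibitem{Marton} K. Marton, ``A simple proof of the blowing-up lemma,''
\emph{IEEE Trans. Inf. Theory}, vol.~32, no.~3, 1986.

\bibitem{FKN} E. Friedgut, G. Kalai, and A. Naor, ``Boolean functions whose
Fourier transform is concentrated on the first two levels,'' \emph{Adv. Appl.
Math.}, vol.~29, no.~3, 2002.

\bibitem{OR} A. Orlitsky and J. R. Roche, ``Coding for computing,'' \emph{IEEE
Trans. Inf. Theory}, vol.~47, no.~3, 2001.

\bibitem{TL} W. Tu and L. Lai, ``On function computation with privacy and
secrecy constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~10, 2019.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}. Cambridge
University Press, 2014.

\end{thebibliography}

\end{document}
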